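\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\acc}{acc}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\Add}{Add}
\newcommand{\GCH}{\mathrm{GCH}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\rest}{\mathbin{\upharpoonright}}
\newcommand{\tup}[1]{\langle#1\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
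\newtheorem{question}{Question}

\begin{document}
\title{A Cohen real can destroy the tree property at \texorpdfstring{$\aleph_{\omega+1}$}{aleph omega plus 1}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We construct a model of $\GCH$ in which $\aleph_{\omega+1}$ has the tree property, yet every atomless forcing of cardinality at most $\aleph_\omega$ adds a Suslin tree of that height, and a cofinality-preserving forcing of cardinality $\aleph_1$ adds a special Aronszajn tree. In the opposite direction, we show that the tree property at $\aleph_{\omega+1}$, and even at all successors of singular cardinals at once, can be indestructible under both small and closed forcing. This answers the three questions of Hayut and Magidor. We also show that a Cohen real can destroy the tree property at $\aleph_2$.
\end{abstract}
\maketitle

\section{Introduction}
Let $\lambda$ be a regular cardinal. A \emph{$\lambda$-tree} is a tree of height $\lambda$ whose levels have fewer than $\lambda$ elements. It is \emph{Aronszajn} if it has no cofinal branch, and \emph{Suslin} if in addition it has no antichain of cardinality $\lambda$. A $\mu^+$-tree is \emph{special} if it is a union of $\mu$ antichains. The \emph{tree property} at $\lambda$ says that there is no $\lambda$-Aronszajn tree. For inaccessible $\lambda$ this is weak compactness, which no forcing of cardinality less than $\lambda$ can destroy.

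Magidor and Shelah \cite{MS} obtained the tree property at $\aleph_{\omega+1}$, and Sinapova \cite{Sinapova} and Neeman \cite{Neeman} obtained it from infinitely many supercompact cardinals. At this cardinal small forcing does matter. Extending work of Cummings, Foreman and Magidor \cite{CFM}, Hayut and Magidor \cite{HM} found a model in which $\aleph_{\omega+1}$ has the tree property and $\Col(\omega,\omega_1)$ adds a special $\aleph_{\omega+1}$-Aronszajn tree. Earlier, Rinot \cite{Rinot} had shown that a small cofinality-preserving forcing can add a special $\aleph_{\omega_1+1}$-Aronszajn tree to a model with no special one. Hayut and Magidor asked three questions about the tree property at $\aleph_{\omega+1}$. Can it be indestructible under all forcings of cardinality less than $\aleph_\omega$? Can such a forcing destroy it without collapsing cardinals? Can a Cohen real destroy it? They also left open whether it can be indestructible under $\aleph_{\omega+1}$-closed forcing. We answer all of these positively, from the large cardinals used in \cite{HM}.

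In Section~\ref{sec:destructible} we build a model in which the tree property at $\aleph_{\omega+1}$ is destroyed by \emph{every} atomless forcing of smaller cardinality. In the same model a special tree is added by $\Col(\omega,\omega_1)$, as in \cite{HM}, and also by shooting a club through a stationary subset of $\omega_1$. We then show, from a weakly compact cardinal, that the tree property at $\aleph_2$ can be destroyed by every atomless forcing of cardinality at most $\aleph_1$. Whether any c.c.c.\ forcing can destroy it is listed as open by Lambie-Hanson and Stejskalov\'a \cite{LHS}, who settled the corresponding problem for the guessing model property.

In Section~\ref{sec:indestructible} we show that the iterated L\'evy collapse of \cite{Magidor} already forces the tree property at $\aleph_{\omega+1}$, and makes it indestructible under small and under closed forcing. Indestructibility under small forcing was obtained in \cite{HM} at $\aleph_{\omega^2+1}$. Given a proper class of supercompact cardinals, our argument applies to all successors of singular cardinals simultaneously. The tree property was previously obtained on any countable initial segment of these cardinals by Golshani and Hayut \cite{GH}, and on segments of several cofinalities by Adkisson \cite{Adkisson}.

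\section{Preliminaries}\label{sec:prelim}
A forcing is \emph{$\tau$-closed} if decreasing sequences of length less than $\tau$ have lower bounds. It is \emph{atomless} if every condition has two incompatible extensions. Powers of forcings have full support. For a set of ordinals $c$, let $\acc c$ be the set of nonzero $\alpha\in c$ with $\sup(c\cap\alpha)=\alpha$. We write $T_\alpha$ for level $\alpha$ of a tree $T$, and $t\rest\alpha$ for the node of $T_\alpha$ which is $\leq_T t$. Branches are downward closed.

We use the following standard absorption results; see \cite[Section 14]{Cummings}.
\begin{fact}\label{fact:absorb}
Let $\tau$ be regular and $\theta=\theta^{<\tau}\geq\tau$. If $\bA$ is $\tau$-closed and $|\bA|\leq\theta$, then $\bA\times\Col(\tau,\theta)$ is equivalent to $\Col(\tau,\theta)$. If $\tau^{<\tau}=\tau$, then every atomless $\tau$-closed forcing of cardinality $\tau$ is equivalent to $\Add(\tau,1)$.
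\end{fact}

\subsection{Collapses and generic measures}
\begin{definition}
A forcing $\bQ$ \emph{adds a $\chi$-measure on $\lambda$} if there is a name $\dot U$ which is forced to be an ultrafilter on $\mathcal P(\lambda)^V$ with two properties. It contains all final segments of $\lambda$. Whenever $\tup{A_i\mid i<\chi}\in V$ and $\bigcup_iA_i\in\dot U$, some $A_i$ is in $\dot U$.
\end{definition}
Our measures come from a lifting argument that goes back to \cite{Magidor}.
\begin{lemma}\label{lem:lift}
Let $\tau<\kappa$, with $\tau$ regular and uncountable and $\kappa$ supercompact. Let $W=V[H][K]$, where $H$ is generic for $\Col(\tau,{<}\kappa)$ and $K$ is generic for a $\kappa$-directed closed forcing $\bR\in V[H]$. In $W$, let $\lambda\geq\kappa$ be regular and let $\bA$ be $\tau$-closed. Let $a\subseteq\bA$ be generic over $W$.

Then some $\tau$-closed forcing over $W[a]$ adds an elementary embedding $j\colon W\to N$ with critical point $\kappa$ such that $\sup j``\lambda<j(\lambda)$, both $a$ and $j\rest H(\lambda)^W$ belong to $N$, and $N$ is closed under sequences of length less than $\tau$. In particular, in $W$ some $\tau$-closed forcing adds a $\tau$-measure on $\lambda$.
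\end{lemma}
\begin{proof}
Let $j\colon V\to M$ be a $\theta$-supercompactness embedding for $\kappa$, where $\theta$ is much larger than $\lambda$ and the names involved. By Fact~\ref{fact:absorb}, in $M[H]$ the forcing $\Col(\tau,[\kappa,j(\kappa)))$ is equivalent to its product with $\bR\ast\dot\bA$. So forcing with it over $W[a]$ produces a model $V[H']$, where $H'\supseteq H$ is generic for $\Col(\tau,{<}j(\kappa))$ and $K,a\in M[H']$. Extend $j$ to $j\colon V[H]\to M[H']$. No sequences of ordinals of length less than $\tau$ have been added to $V$, so $M[H']$ is closed under sequences of such length, and $j(\bR)$ is $\tau$-closed in $V[H']$.

In $M[H']$ the set $j``K$ is directed and has cardinality less than $j(\kappa)$. Force with $j(\bR)$ below a lower bound for it, obtaining $K'$, and extend $j$ to $j\colon W\to N=M[H'][K']$. The model $N$ is closed for the same reason as $M[H']$. It computes $j\rest H(\lambda)^W$ from the generic filters and the restriction of $j$ to a set of names.

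For the last statement take $\bA$ trivial and $U=\{A\mid\sup j``\lambda\in j(A)\}$.
\end{proof}

Assume $\GCH$. Let $\kappa_0=\omega$, and let $\kappa_{i+1}$ be the least supercompact cardinal above $\kappa_i$, as long as there is one. For limit $i$ let $\kappa_i$ be the least regular cardinal $\geq\sup_{l<i}\kappa_l$. Let $\bM_l$ be the iteration of $\Col(\kappa_i,{<}\kappa_{i+1})$ for $i<l$. At a limit stage we take the direct limit if the supremum of the earlier $\kappa_i$ is regular, and the inverse limit otherwise.

It is well known that $\bM_l$ preserves $\GCH$ and turns $\tup{\kappa_i\mid i\leq l}$ into an initial segment of the regular cardinals. For a successor ordinal $i<l$, the cardinal $\kappa_{i+1}$ is supercompact in $V^{\bM_i}$, and the part of the iteration after $\bM_{i+1}$ is $\kappa_{i+1}$-directed closed. Thus Lemma~\ref{lem:lift}, with $\tau=\kappa_i$ and ground model $V^{\bM_i}$, applies to $V^{\bM_l}$ and to all its $\kappa_{i+1}$-directed closed extensions.

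\subsection{Ascending paths}
Following \cite{MS}, the tree property at the successor of a singular cardinal is proved by finding a narrow system inside a given tree, and then a branch through that system. We only need the following kind of system, for which we use the terminology of \cite{Lucke}.
\begin{definition}
Let $T$ be a $\lambda$-tree. An \emph{ascending path of width $\chi$} is a sequence of sets $Z_\eta\subseteq T_\eta$, $\eta<\lambda$, such that $|Z_\eta|\leq\chi$ and for all $\eta<\eta'$ some node of $Z_\eta$ lies below some node of $Z_{\eta'}$. When $\lambda=\mu^+$, the path is \emph{narrow} if $\chi<\mu$.
\end{definition}
The passage from a narrow path to a branch is known. We include the mutual genericity argument used in \cite{HM}; see also \cite{LH}.
\begin{lemma}\label{lem:narrow}
Let $\lambda$ be regular and let $\chi$ be infinite with $\chi^+<\lambda$. Suppose that $\bQ$ adds a $\chi$-measure on $\lambda$ and that $\bQ^{\chi^+}$ adds no $\chi^+$-sequences of ordinals. If $|\bP|\leq\chi$, then in $V^{\bP}$ every $\lambda$-tree with an ascending path of width $\chi$ has a cofinal branch.
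\end{lemma}
\begin{proof}
Let $g\subseteq\bP$ be generic, and suppose that $T\in V[g]$ is Aronszajn and has an ascending path $Z_\eta=\{z_{\eta,\xi}\mid\xi<\chi\}$. Let $\tup{L_i\mid i<\chi^+}$ be generic over $V[g]$ for $(\bQ^{\chi^+})^V$, and let $U_i$ be the measure added by $L_i$. In the resulting model $\chi^+$ is still a cardinal and $\cf\lambda>\chi^+$.

Every $f\colon\lambda\to\chi$ in $V[g]$ is constant on a set in $U_i$. Indeed, for densely many $p\in\bP$ there is $\xi$ with $\{\gamma\mid p\Vdash\dot f(\gamma)=\xi\}\in U_i$, and $g$ is generic over $V[L_i]$. For $\zeta<\chi$ put
\[b^i_\zeta=\{t\in T\mid\exists A\in U_i\ \forall\gamma\in A\ \ t<_Tz_{\gamma,\zeta}\}.\]
This is a downward closed chain in $V[g][L_i]$. Given $\eta$, choose for each $\gamma>\eta$ a pair $(\xi,\zeta)$ with $z_{\eta,\xi}<_Tz_{\gamma,\zeta}$. The choice is constant on a set in $U_i$, so $Z_\eta$ meets $\bigcup_\zeta b^i_\zeta$.

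If $i\neq i'$, then $b^i_\zeta\cap b^{i'}_{\zeta'}$ has bounded height. Otherwise both chains would be the same cofinal branch, and it would lie in $V[g]$ by mutual genericity. Take $\eta<\lambda$ above all these bounds. Then the sets $Z_\eta\cap\bigcup_\zeta b^i_\zeta$, for $i<\chi^+$, are nonempty and pairwise disjoint. This contradicts $|Z_\eta|\leq\chi$.
\end{proof}

The next two lemmas let us find a narrow path from a generic measure, even though the forcing that adds the measure collapses $\lambda$.
\begin{lemma}\label{lem:independent}
Let $T$ be a $\lambda$-tree with no ascending path of width $\nu$, where $\nu$ is infinite. Let $\Gamma\subseteq\lambda$ be unbounded, and for $\alpha\in\Gamma$ let $Y_\alpha\subseteq T_\alpha$ be nonempty with $|Y_\alpha|\leq\nu$. Call $I\subseteq\Gamma$ \emph{independent} if, for distinct $\alpha,\alpha'\in I$, no node of $Y_\alpha$ is comparable with a node of $Y_{\alpha'}$. Then there is an independent set of cardinality $\nu^+$.
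\end{lemma}
\begin{proof}
Suppose not. For $\eta<\lambda$ let $I_\eta$ be a maximal independent subset of $\Gamma\setminus\eta$, and let $Z_\eta=\{y\rest\eta\mid\alpha\in I_\eta,\ y\in Y_\alpha\}$. Then $|Z_\eta|\leq\nu$. Given $\eta<\eta'$, pick $\alpha'\in I_{\eta'}$. By the maximality of $I_\eta$ there are $\alpha\in I_\eta$, possibly equal to $\alpha'$, and comparable nodes $y\in Y_\alpha$ and $y'\in Y_{\alpha'}$. Then $y\rest\eta=y'\rest\eta<_Ty'\rest\eta'$. So the sets $Z_\eta$ form an ascending path of width $\nu$.
\end{proof}

For the rest of this section let $\mu$ be singular, $\lambda=\mu^+$ and $\cf\mu\leq\chi<\mu$. Let $\tup{\mu_k\mid k<\cf\mu}$ be an increasing sequence of cardinals above $\chi$ with supremum $\mu$. Let $\bQ$ add a $\chi$-measure $\dot U$ on $\lambda$. Let $|\bP|\leq\chi$, and let $\dot T$ be a $\bP$-name for a $\lambda$-tree with no narrow ascending path. We may assume it is forced that $\tup{\alpha,0}\in\dot T_\alpha\subseteq\{\alpha\}\times\mu$. Define
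\[A(\beta,p,k)=\{\gamma\in[\beta,\lambda)\mid\exists\xi<\mu_k\ \ p\Vdash\tup{\beta,\xi}\leq_{\dot T}\tup{\gamma,0}\}.\]
For fixed $\beta$ and $p$, the sets $A(\beta,p',k)$ with $p'\leq p$ and $k<\cf\mu$ cover $[\beta,\lambda)$. Hence
\begin{equation}\label{eq:cover}
\Vdash_\bQ\ \exists p'\leq p\ \exists k<\cf\mu\ \ A(\beta,p',k)\in\dot U.
\end{equation}
The point of the next lemma is that one small set of conditions serves all large $\beta$.
\begin{lemma}\label{lem:key}
For all $q\in\bQ$, $p\in\bP$ and $k<\cf\mu$ there is a set $D(q,p,k)$ of at most $\mu_k^+$ extensions of $q$ such that, for all sufficiently large $\beta<\lambda$, some member of $D(q,p,k)$ forces $A(\beta,p,k)\notin\dot U$.
\end{lemma}
\begin{proof}
For each $\alpha<\lambda$ use \eqref{eq:cover} to choose $q_\alpha\leq q$, $p_\alpha\leq p$ and $m_\alpha<\cf\mu$ with $q_\alpha\Vdash A(\alpha,p_\alpha,m_\alpha)\in\dot U$. On an unbounded set $\Gamma$, the pair $(p_\alpha,m_\alpha)$ has a constant value $(p',m)$.

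Apply Lemma~\ref{lem:independent} in $V^\bP$ to the sets $Y_\alpha=T\cap(\{\alpha\}\times\mu_m)$, with $\nu=\max(\mu_k,\mu_m)$. We get a name $\dot I$ for an independent subset of $\Gamma$ of cardinality $\mu_k^+$. Since $|\bP|<\mu_k^+$, there is $p''\leq p'$ such that $I=\{\alpha\mid p''\Vdash\alpha\in\dot I\}$ has cardinality $\mu_k^+$. Let $D(q,p,k)=\{q_\alpha\mid\alpha\in I\}$.

Fix $\beta>\sup I$. If $\alpha\in I$ and $A(\alpha,p',m)$ meets $A(\beta,p,k)$, then there are $\zeta<\mu_m$ and $\xi<\mu_k$ with $p''\Vdash\tup{\alpha,\zeta}<_{\dot T}\tup{\beta,\xi}$. By independence, different $\alpha$ give different $\xi$. So for some $\alpha\in I$ the two sets are disjoint, and then $q_\alpha\Vdash A(\beta,p,k)\notin\dot U$.
\end{proof}

\section{Destructible tree property}\label{sec:destructible}
\begin{theorem}\label{thm:main}
Assume $\GCH$ and that there are infinitely many supercompact cardinals. There is a generic extension satisfying $\GCH$ in which the following hold for $\lambda=\aleph_{\omega+1}$.
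\begin{enumerate}
\item $\lambda$ has the tree property.
\item Every atomless forcing of cardinality less than $\lambda$ adds a $\lambda$-Suslin tree. In particular, a Cohen real adds an $\aleph_{\omega+1}$-Suslin tree.
\item Some forcing of cardinality $\aleph_1$ preserves all cofinalities, adds no countable sequences of ordinals, and adds a special $\aleph_{\omega+1}$-Aronszajn tree. The collapse $\Col(\omega,\omega_1)$ also adds such a tree.
\end{enumerate}
\end{theorem}
As noted in \cite[Section 5]{HM}, a Cohen real cannot introduce a weak square at a strong limit $\aleph_\omega$. So the trees in (2) cannot in general be replaced by special ones, and the cardinality in (3) is the least possible.

The proof has two parts. In \ref{subsec:suslin} we obtain (1) and (2) over any model of $\GCH$ in which $\Add(\lambda,1)$ forces the tree property. In \ref{subsec:special} we construct such a model which is also prepared for (3).

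\subsection{Names for Suslin trees}\label{subsec:suslin}
\begin{theorem}\label{thm:general}
Suppose that $\lambda=\mu^+=2^\mu=\mu^{\aleph_0}$ and that no cardinal $\leq\mu$ is strongly inaccessible. Every extension $V[G]$ by $\Add(\lambda,1)$ has an intermediate generic extension $V[G^*]$ such that:
\begin{enumerate}
\item over $V[G^*]$, every atomless forcing of cardinality at most $\mu$ adds a $\lambda$-Suslin tree;
\item every $\lambda$-Aronszajn tree of $V[G^*]$ remains Aronszajn in $V[G]$.
\end{enumerate}
In particular, if $\lambda$ has the tree property in $V[G]$, then it has the tree property in $V[G^*]$.
\end{theorem}
We use a Boolean-valued version of the familiar forcing that adds a coherent Suslin tree by initial segments. It adds a tree of names. The levels of this tree have cardinality $\lambda$, and they become small only when the names are evaluated.

Let $\tup{\bP_i\mid i<\lambda}$ list the atomless posets whose underlying set is a subset of $\mu$. Let $\bB$ be the Boolean completion of their disjoint union, and let $e_i\in\bB$ be the join of $\bP_i$. Thus $\{e_i\mid i<\lambda\}$ is a maximal antichain. We identify a generic filter for $\bP_i$ with the $V$-generic ultrafilter on $\bB$ that it generates.

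\begin{definition}
A \emph{word} is a function $x\colon\alpha\to\bB$, where $\alpha=\len x<\lambda$, such that $x(\xi)\leq\bigvee_{i\leq\xi}e_i$ for all $\xi<\alpha$. For a generic $g\subseteq\bB$, let $x^g\colon\alpha\to2$ be the characteristic function of $\{\xi\mid x(\xi)\in g\}$. Write $x\sim y$ if $\len x=\len y$ and $\bB$ forces that $x^{\dot g}$ and $y^{\dot g}$ differ in only finitely many places.

Let $\bX$ be the set of words, ordered by end extension. Let $\bX^*$ be the same set with the following preorder: $y\leq^*x$ if $\len y\geq\len x$ and $y\rest\len x\sim x$.
\end{definition}

There are at most $2^\mu$ possible values for each $x(\xi)$. So $\bX$ is an atomless $\lambda$-closed forcing of cardinality $\lambda$, and we may use it in place of $\Add(\lambda,1)$.

When $\len x\leq\len y$, let $x\rhd y=x\cup y\rest[\len x,\len y)$. If $y\leq^*x$, then $x\rhd y$ extends $x$ and $x\rhd y\sim y$. Therefore the identity is a projection from $\bX$ to $\bX^*$, and a generic $G\subseteq\bX$ induces the $\bX^*$-generic filter
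\[G^*=\{y\mid\exists x\in G\ \ y\sim x\}.\]
No new $\mu$-sequences of ordinals appear in $V[G^*]$. Hence every atomless poset of cardinality at most $\mu$ in $V[G^*]$ is isomorphic to some $\bP_i$, and part (1) follows from the next lemma.

\begin{lemma}\label{lem:suslin}
Let $g\subseteq\bP_i$ be generic over $V[G^*]$. Then $T=\{x^g\mid x\in G^*\}$, ordered by inclusion, is a $\lambda$-Suslin tree in $V[G^*][g]$.
\end{lemma}
\begin{proof}
For a finite $u\subseteq[i,\len x)$, let $x+u$ be the word obtained by replacing $x(\xi)$ with $x(\xi)\bigtriangleup e_i$ for $\xi\in u$. Then $x+u\sim x$. If $x\in G^*$, then level $\len x$ of $T$ consists exactly of the nodes $(x+u)^g$. So $T$ is a $\lambda$-tree in which every node has incompatible extensions, and extensions to all higher levels. It is therefore enough to show that every dense open subset of $T$ contains a whole level.

Work in $V$, and let $\dot D$ be an $\bX^*\times\bP_i$-name for a dense open subset of $T$. We claim that for every word $x$, every finite $u\subseteq[i,\len x)$ and every $p\in\bP_i$, there are $x'\supseteq x$ and $p'\leq p$ such that
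\[(x',p')\Vdash(x'+u)^{\dot g}\in\dot D.\]
Since $\dot D$ is dense, there are a word $w$ and a condition $(z,p')\leq(x,p)$ such that $z\leq^*w$ and $(z,p')$ forces $(x+u)^{\dot g}\subseteq w^{\dot g}\in\dot D$. Replacing $z$ with the equivalent condition $w\rhd z$, we may assume that $(z,p')$ forces $(x+u)^{\dot g}\subseteq z^{\dot g}\in\dot D$. Let $x'=x\rhd z$. Then $x'\sim z$, and $(x',p')$ forces $(x'+u)^{\dot g}=z^{\dot g}$. This proves the claim.

Let $x_0$ be any word of length greater than $i$. Given $x_n$, there are at most $\mu$ pairs $(u,p)$ with $u\subseteq[i,\len x_n)$ finite and $p\in\bP_i$. Apply the claim to each of them in turn, taking unions at limits, to obtain $x_{n+1}\supseteq x_n$. Let $x=\bigcup_nx_n$. For each finite $u\subseteq[i,\len x)$, densely many $p'$ satisfy $(x,p')\Vdash(x+u)^{\dot g}\in\dot D$. So $x$ forces that level $\len x$ is contained in $\dot D$.
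\end{proof}

Atomlessness enters the proof of part (2) through the following lemma.
\begin{lemma}\label{lem:ultrafilter}
Every ultrafilter $F\in V[G]$ on $\bB$ contains a decreasing sequence $\tup{a_n\mid n<\omega}\in V$ with $\bigwedge_na_n=0$.
\end{lemma}
\begin{proof}
All $\mu$-sequences from $\bB$ in $V[G]$ belong to $V$. So if the lemma fails, then $F$ is closed under countable meets. Given a maximal antichain $A\subseteq\bB$ with $|A|\leq\mu$, the set $\{Y\subseteq A\mid\bigvee Y\in F\}$ is a countably complete ultrafilter on $A$. It is principal, because $V[G]$ has no inaccessible cardinal $\leq\mu$. Thus $F$ meets every such $A$.

Fix an injection $h\colon\lambda\to{}^\omega\mu$ in $V$. For each $n$ there is $\xi_n<\mu$ with $\bigvee\{e_i\mid h(i)(n)=\xi_n\}\in F$. The meet of these elements is in $F$, and so it equals $e_i$ for some $i$. The set $\bP_i\setminus F$ belongs to $V$, and it is dense in $\bP_i$ since $\bP_i$ is atomless. A maximal antichain inside it, together with $\neg e_i$, is a maximal antichain of $\bB$ of cardinality at most $\mu$ that misses $F$. This is a contradiction.
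\end{proof}

We now prove part (2). As in the branch lemma of Magidor and Shelah \cite{MS}, we build a tree of conditions indexed by ${}^{<\omega}\mu$. The additional difficulty is that all its branches must give the same condition of $\bX^*$.

\begin{lemma}\label{lem:branch}
Every $\lambda$-Aronszajn tree of $V[G^*]$ remains Aronszajn in $V[G]$.
\end{lemma}
\begin{proof}
Let $\dot R$ be an $\bX^*$-name for a $\lambda$-tree with $\dot R_\alpha\subseteq\{\alpha\}\times\mu$. Suppose that $x_0$ forces in $\bX$ that $\dot b$ is a cofinal branch of $\dot R$ which is not in $V[\dot G^*]$. Let $\dot b(\alpha)$ name its node on level $\alpha$. All words below extend $x_0$, and statements about $\dot b$ are forced in $\bX$.

For $a\in\bB$, write $y\sim_az$ if $y\sim z$ and $y(\xi)\bigtriangleup z(\xi)\leq a$ for all $\xi$. An \emph{$a$-split above $x$} is a pair $y\sim_az$ of extensions of $x$ which force different values for some $\dot b(\alpha)$. Let $I_x$ be the set of $a\in\bB$ for which there is no $a$-split above $x$. This set is downward closed, contains $0$, and grows when $x$ is extended.

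\medskip\noindent\emph{Step 1: $I_x$ is a proper ideal.}
Let $y,z$ be an $(a\vee a')$-split above $x$, witnessed by the level $\alpha$. Define
\[w(\xi)=(z(\xi)\wedge a)\vee(y(\xi)\wedge\neg a).\]
Then $w\supseteq x$, $w\sim_ay$ and $w\sim_{a'}z$. Extend $w$ to a word $w'$ deciding $\dot b(\alpha)$. Either $w',y\rhd w'$ is an $a$-split or $w',z\rhd w'$ is an $a'$-split. So $I_x$ is closed under finite joins.

Suppose that $1\in I_x$. Let $G\ni x$ be generic and let $b=\dot b^G$. Consider any $y\in G^*$ which extends $x$ and forces $\dot b(\alpha)=r$. Take $z\in G$ which is longer than $y$ and decides $\dot b(\alpha)$. Since $y\rhd z\sim z$ and $1\in I_x$, we get $r=b(\alpha)$. Therefore
\[b=\{r\mid\exists y\in G^*\ (y\supseteq x\text{ and }y\Vdash r\in\dot b)\}\in V[G^*],\]
a contradiction.

\medskip\noindent\emph{Step 2: arbitrarily small splits.}
Let $G\ni x_0$ be generic. In $V[G]$ take an ultrafilter disjoint from the proper ideal $\bigcup\{I_x\mid x_0\subseteq x\in G\}$, and apply Lemma~\ref{lem:ultrafilter}. We obtain a decreasing sequence $\tup{a_n\mid n<\omega}\in V$ with meet $0$, and a word $x_1\supseteq x_0$ forcing that no $a_n$ is in this ideal. Thus, in $V$, there is an $a_n$-split above $x$ for every $n<\omega$ and every $x\supseteq x_1$.

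\medskip\noindent\emph{Step 3: a tree of equivalent words.}
Work in $V$. Well-order the nonempty sequences in ${}^{<\omega}\mu$ so that shorter sequences come first. By recursion along this order we lengthen a word, called the trunk, starting from $x_1$ and taking unions at limits. At step $\sigma$ we add an interval $J_\sigma$ to the domain of the trunk, and we also choose an alternative function $v_\sigma$ on $J_\sigma$. For a stage $x$ of the trunk and $f\in{}^{\leq\omega}\mu$, let $x\tup f$ be the result of replacing $x\rest J_\sigma$ with $v_\sigma$ for every nonempty finite initial segment $\sigma$ of $f$. We use this notation only when all these $\sigma$ have been treated.

Suppose we have reached $\sigma=\rho^\smallfrown\tup\eta$, where $\rho$ has length $n$, and the trunk is $x$. Choose an $a_n$-split $y_\sigma,z_\sigma$ above $x\tup\rho$, witnessed by a level $\alpha_\sigma$. Put $J_\sigma=[\len x,\len y_\sigma)$ and $v_\sigma=z_\sigma\rest J_\sigma$, and let the new trunk be $x\rhd y_\sigma$.

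There are $\mu$ steps, so the final trunk $x^*$ is a word, and some $\beta<\lambda$ lies above all the $\alpha_\sigma$. The words $x^*\tup f$, for $f\in{}^\omega\mu$, have two properties.
\begin{enumerate}
\item[(a)] $x^*\tup f\sim x^*$. Let $g\subseteq\bB$ be generic. On $J_{f\rest(n+1)}$ the evaluations of the two words differ in finitely many places, and they do not differ at all if $a_n\notin g$. Only finitely many $a_n$ belong to $g$.
\item[(b)] If $f\neq f'$, then $x^*\tup f$ and $x^*\tup{f'}$ force different values for some $\dot b(\alpha)$ with $\alpha<\beta$. Let $n$ be least with $f(n)\neq f'(n)$, and say that $\sigma=f\rest(n+1)$ was treated before $f'\rest(n+1)$. Then $x^*\tup f\supseteq z_\sigma$ and $x^*\tup{f'}\supseteq y_\sigma$.
\end{enumerate}

\noindent\emph{Step 4: counting nodes.}
Let $G^*\subseteq\bX^*$ be generic with $x^*\in G^*$, and let $R=\dot R^{G^*}$. By (a), each $x^*\tup f$ is in $G^*$. Since the identity is a projection, the end extensions of $x^*\tup f$ that decide $\dot b(\beta)$ are $\leq^*$-dense below $x^*\tup f$. Choose one of them, $w_f\in G^*$, and let $r_f$ be the value it forces.

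If $w\in G^*$ forces $r,r'\in\dot b$, then $r$ and $r'$ are comparable nodes of $R$. Otherwise some $z\leq^*w$ forces the contrary in $\bX^*$, and $w\rhd z$ forces a contradiction in $\bX$. So by (b), for $f\neq f'$ the nodes $r_f,r_{f'}\in R_\beta$ have different predecessors on some level. Hence $|R_\beta|\geq\mu^{\aleph_0}=\lambda$, which is impossible.
\end{proof}
This completes the proof of Theorem~\ref{thm:general}.

\subsection{A weak square on a stationary set of indices}\label{subsec:special}
Assume the hypotheses of Theorem~\ref{thm:main}, and let $W$ be the extension by $\bM_\omega$. Let $\mu=\aleph_\omega$ and $\lambda=\aleph_{\omega+1}$ of $W$. Fix in $W$ a stationary and co-stationary set $E\subseteq\omega_1$.

We adapt the square and threading forcings of \cite{CFM,HM,LH}. In \cite{HM}, ordinals of small cofinality need not carry any club. Here an ordinal of cofinality $\omega_1$ must carry a club, but that club only has to cohere at the positions in $E$.

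\begin{definition}
Suppose we are given sets $F_\alpha\subseteq\mathcal P(\alpha)$. A set of ordinals $c$ is \emph{coherent} if $c\cap\alpha\in F_\alpha$ for all $\alpha\in\acc c$. It is \emph{$E$-coherent} if this holds for those $\alpha\in\acc c$ with $\otp(c\cap\alpha)\in E$. A club in a limit ordinal is \emph{admissible} if it is coherent and has order type less than $\mu$, or it is $E$-coherent and has order type $\omega_1$.

A condition in $\bS$ is a sequence $s=\tup{F_\alpha\mid\alpha\leq\gamma^s}$, with $\gamma^s<\lambda$, such that $F_\alpha\subseteq\mathcal P(\alpha)$, $|F_\alpha|\leq\mu$, and every limit ordinal $\beta\leq\gamma^s$ has an admissible club. The order is end extension.

In the extension by $\bS$, for $1\leq n<\omega$, let $\bT_n$ consist of the closed subsets of $\lambda$ which have a maximum, have order type less than $\omega_n$, and are coherent (if $n\geq2$) or $E$-coherent (if $n=1$). The order is again end extension.
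\end{definition}

For $1\leq\theta<\mu$, let $\bD_{n,\theta}$ be the set of pairs $(s,\tup{c_i\mid i<\theta})$ such that $s\in\bS$, each $c_i$ satisfies the definition of $\bT_n$ relative to $s$, and $\max c_i=\gamma^s$. It is ordered coordinatewise.

\begin{lemma}\label{lem:thread}
$\bS$ has cardinality $\lambda$, adds no $\mu$-sequences of ordinals, and its generic sequence has length $\lambda$. The poset $\bD_{n,\theta}$ is $\aleph_n$-closed and is dense in $\bS\ast\dot\bT_n^\theta$. The union of a generic filter for $\bT_n$ is a club in $\lambda$ of order type $\omega_n$.
\end{lemma}
\begin{proof}
The cardinality of $\bS$ is given by $\GCH$. Consider a strictly decreasing sequence in $\bD_{n,\theta}$ of limit length less than $\omega_n$. Let $\gamma$ be the supremum of the ordinals $\gamma^s$ along it, and let $d_i$ be the union of the $i$-th coordinates. Put $F_\gamma=\{d_i\mid i<\theta\}$. There is an admissible club in $\gamma$, namely $d_0$ if $n\geq2$ and any cofinal $\omega$-sequence if $n=1$. Together with the sets $d_i\cup\{\gamma\}$, this gives a lower bound.

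If $(s,\vec c)\in\bD_{n,\theta}$ and $s'\leq s$, then adding $\gamma^{s'}$ to each $c_i$ gives a stronger condition with first coordinate $s'$. So $\bD_{n,\theta}$ projects onto $\bS$ for every $n$. Hence $\bS$ adds no sequences of length less than $\mu$, and, as $\mu$ is singular, none of length $\mu$. Every condition has a proper extension, so induction on $\alpha<\lambda$ now shows that $\{s\mid\gamma^s\geq\alpha\}$ is dense.

Given a condition in $\bS\ast\dot\bT_n^\theta$, extend its first coordinate to some $s$ which decides the second, with $\gamma^s$ above all the sets appearing there. Adding $\gamma^s$ to these sets gives a member of $\bD_{n,\theta}$. Finally, the union of a $\bT_n$-generic filter is a club in $\lambda$ whose proper initial segments have order type less than $\omega_n$. Its order type is $\omega_n$ because $\bD_{n,1}$ forces $\cf\lambda\geq\omega_n$.
\end{proof}

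Let $S\subseteq\bS$ be generic over $W$, and let $G$ be generic for $\Add(\lambda,1)$ over $W[S]$. Neither forcing adds $\mu$-sequences, so neither changes the other. Thus $W[S][G]=W'[S]$, where $W'=W[G]$, and Lemma~\ref{lem:thread} also holds over $W'$.

\begin{lemma}\label{lem:measures}
In $W'[S]$, for each $n\geq1$ there is a $\bT_n$-name $\dot\bQ_n$ for an $\aleph_n$-closed forcing such that $\bT_n\ast\dot\bQ_n$ adds an $\aleph_n$-measure on $\lambda$. For $1\leq\theta<\mu$, the power $(\bT_n\ast\dot\bQ_n)^\theta$ adds no sequences of ordinals of length less than $\omega_n$.
\end{lemma}
\begin{proof}
Let $C\subseteq\lambda$ be a generic club for $\bT_n$. Apply Lemma~\ref{lem:lift} to $W'$, with $\tau=\aleph_n$ and $\bA=\bD_{n,1}$. An $\aleph_n$-closed forcing over $W'[S][C]$ adds $j\colon W'\to N$ with critical point $\aleph_{n+1}^{W'}$, such that $j``S$ and $j``C$ belong to $N$. The sequence $\bigcup j``S$ has length $\delta=\sup j``\lambda<j(\lambda)$.

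For $\alpha\in\acc C$, the set $C\cap\alpha$ lies in $W'$ and has cardinality less than $\aleph_n$. So $j(C\cap\alpha)=j``(C\cap\alpha)$, and $j$ is continuous at $\alpha$. Also $j(E)=E$. It follows that, in $N$, the set $j``C$ is a club in $\delta$ of order type $\omega_n$ which is admissible relative to $\bigcup j``S$. Setting $F_\delta=\emptyset$, we obtain a condition $s^*\in j(\bS)$ below all of $j``S$.

Now force with $j(\bD_{n,1})$ below $(s^*,\tup{\{\delta\}})$. This forcing is $\aleph_n$-closed, by the closure of $N$. It adds a generic filter for $j(\bS)$ containing $j``S$, so $j$ extends to $W'[S]$. Then $\{A\subseteq\lambda\mid\delta\in j(A)\}$ is the required measure. Let $\dot\bQ_n$ name the iteration of the two closed forcings we used.

In $\bS\ast(\dot\bT_n\ast\dot\bQ_n)^\theta$, the conditions whose $\bS\ast\dot\bT_n^\theta$-part is in $\bD_{n,\theta}$ form a dense $\aleph_n$-closed set. This gives the second statement.
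\end{proof}

\begin{lemma}\label{lem:tp}
$\lambda$ has the tree property in $W'[S]$.
\end{lemma}
\begin{proof}
Work in $W'[S]$ and suppose that $T$ is a $\lambda$-Aronszajn tree. For each $k<\omega$, Lemma~\ref{lem:narrow} applies with $\chi=\aleph_k$ and the forcing $\bT_{k+2}\ast\dot\bQ_{k+2}$. So $T$ has no narrow ascending path. We may therefore use Lemma~\ref{lem:key} with $\bQ=\bT_1\ast\dot\bQ_1$, $\chi=\aleph_0$ and $\bP$ trivial. We drop $p$ from the notation.

For $q\in\bQ$ let $o(q)<\omega_1$ be the order type of its first coordinate. By Lemma~\ref{lem:thread}, for every $i<\omega_1$ we can choose $u(q,i)\leq q$ with $o(u(q,i))>i$. Take a nonempty $X\subseteq\bQ$ of cardinality at most $\mu$ such that $u(q,i)\in X$ and $D(q,k)\subseteq X$ for all $q\in X$, $i<\omega_1$ and $k<\omega$. A single $\beta<\lambda$ is large enough for all these sets $D(q,k)$. So for $q\in X$ and $k<\omega$ we can choose $d(q,k)\leq q$ in $X$ which forces $A(\beta,k)\notin\dot U$.

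Since $E$ is still co-stationary, there is a countable elementary submodel $M$ of a large $H(\vartheta)$, containing $X,o,u,d$, with $\epsilon=M\cap\omega_1\notin E$. Let $\tup{i_k\mid k<\omega}$ be cofinal in $\epsilon$. Pick $q_0\in X\cap M$, and put
\[q_{k+1}=u(d(q_k,k),i_k)\in X\cap M.\]
The union $c$ of the first coordinates of the $q_k$ has order type $\epsilon\notin E$, so $c\cup\{\sup c\}\in\bT_1$. As $\dot\bQ_1$ is forced to be countably closed, the $q_k$ have a lower bound in $\bQ$. It forces $A(\beta,k)\notin\dot U$ for all $k$, contrary to \eqref{eq:cover}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The model $W[S]$ satisfies $\GCH$, so Theorem~\ref{thm:general} applies to it and to its extension $W[S][G]$. Our final model is $W[S][G^*]$. It satisfies $\GCH$ and (2), and it satisfies (1) by Lemma~\ref{lem:tp}.

For (3), let $\bP$ be any forcing of cardinality less than $\aleph_\omega$ that adds a closed unbounded set $K\subseteq\omega_1^W$ with $\acc K\subseteq E$. Work in the extension by $\bP$, where $\lambda$ is still $\aleph_{\omega+1}$. For a set of ordinals $d$ let $d^K=\{\alpha\in d\mid\otp(d\cap\alpha)\in K\}$. For each limit $\beta<\lambda$ take a club $D_\beta$ which is admissible in $W[S]$. Let $C_\beta=D_\beta$ if $D_\beta$ is coherent, and $C_\beta=D_\beta^K$ otherwise.

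Each $C_\beta$ is a club in $\beta$ of order type less than $\mu$. If $\alpha\in\acc C_\beta$, then $C_\beta\cap\alpha$ belongs to $F_\alpha\cup\{d^K\mid d\in F_\alpha\}$, a set of cardinality at most $\mu$. Hence the sets
\[\mathcal C_\alpha=\{C_\alpha\}\cup\{C_\beta\cap\alpha\mid\alpha\in\acc C_\beta\}\]
form a $\square^*_\mu$-sequence. By a theorem of Jensen \cite{Jensen}, $\square^*_\mu$ is equivalent to the existence of a special $\mu^+$-Aronszajn tree.

The collapse $\Col(\omega,\omega_1)$ adds such a $K$, of order type $\omega$. The forcing that shoots a club through the stationary set $E$ by countable closed initial segments also adds one. It adds no countable sequences of ordinals \cite{BHK} and has cardinality $2^{\aleph_0}=\aleph_1$, so it preserves all cofinalities.
\end{proof}
In this model the bound in (2) is exact. The quotient $\bX/G^*$ is atomless, has cardinality $\lambda$, and preserves the tree property.

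\subsection{Destructible tree property at \texorpdfstring{$\aleph_2$}{aleph 2}}
\begin{theorem}
If $\kappa$ is weakly compact, then in some generic extension $\kappa=\aleph_2$ has the tree property and every atomless forcing of cardinality at most $\aleph_1$ adds a $\kappa$-Suslin tree.
\end{theorem}
The hypothesis is optimal, since by Silver's theorem the tree property at $\aleph_2$ makes $\aleph_2$ weakly compact in $L$.
\begin{proof}
By Theorem~\ref{thm:general} with $\mu=\aleph_1$, it suffices to find an extension in which $2^{\aleph_0}=2^{\aleph_1}=\aleph_2=\kappa$ and $\Add(\kappa,1)$ forces the tree property at $\kappa$. We adapt Baumgartner's proof of the tree property from the Proper Forcing Axiom \cite{Baumgartner}.

Let $\bL$ be the countable support iteration of length $\kappa$ that forces at each stage with the lottery sum of all proper posets in the current $H((2^{\aleph_1})^+)$. It is proper, $\kappa$-c.c.\ and of cardinality $\kappa$. Cohen forcing and $\Col(\omega_1,\omega_2)$ are generically chosen cofinally often, so $\bL$ forces the required arithmetic.

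Let $H\ast h$ be generic for $\bL\ast\Add(\kappa,1)$. Suppose that $T\in V[H][h]$ is a $\kappa$-Aronszajn tree, with $T_\alpha\subseteq\{\alpha\}\times\omega_1$, and fix a name $\dot T\subseteq V_\kappa$ for it. By weak compactness there is an elementary $j\colon M\to N$ with critical point $\kappa$. Here $M$ and $N$ are transitive models of enough set theory, closed under ${<}\kappa$-sequences, and $V_\kappa,\bL,\dot T\in M$. Then $T\in N[H][h]$.

In $N[H][h]$ we have $2^{\aleph_0}=\kappa$, so by Silver's lemma $\Col(\omega_1,\kappa)$ adds no cofinal branch to $T$. After this collapse, the restriction of $T$ to a cofinal set of levels of order type $\omega_1$ has no uncountable chains, and so a c.c.c.\ forcing makes it a countable union of antichains. In $N[H]$, the iteration of $\Add(\kappa,1)$ (below a suitable condition of $h$), the collapse and this c.c.c.\ forcing is proper and has a dense subset of cardinality $\kappa$. So it is an option at stage $\kappa$ of $j(\bL)$.

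Force over $V[H][h]$ to get an $N$-generic $H'\subseteq j(\bL)$ which extends $H$, takes this option, and uses $h$ for its first step. Then add $h'\subseteq\Add(j(\kappa),1)^{N[H']}$ containing $\bigcup h$. The embedding extends to $j\colon M[H][h]\to N[H'][h']$, and a node on level $\kappa$ of $j(T)$ gives a cofinal branch of $T$ in $N[H'][h']$. But $\omega_1$ is preserved in that model, and a cofinal set of levels of $T$ is covered by countably many antichains. This is a contradiction.
\end{proof}

\section{Indestructible tree property}\label{sec:indestructible}
\begin{theorem}\label{thm:indestructible}
Assume $\GCH$.
\begin{enumerate}
\item Suppose that there are infinitely many supercompact cardinals. In the extension by $\bM_\omega$, the tree property holds at $\aleph_{\omega+1}$. It still holds after any $\aleph_{\omega+1}$-closed forcing followed by any forcing of cardinality less than $\aleph_\omega$.
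\item Suppose that there is a proper class of supercompact cardinals. In a class generic extension satisfying $\GCH$, the tree property holds at $\mu^+$ for every singular cardinal $\mu$. It still holds after any $\mu^+$-closed forcing followed by any forcing of cardinality less than $\mu$.
\end{enumerate}
\end{theorem}
Magidor and Shelah \cite{MS} proved the tree property at the successor of a singular limit of strongly compact cardinals. We derive Theorem~\ref{thm:indestructible} from a version of their result for generic measures.

\begin{theorem}\label{thm:criterion}
Let $\mu$ be a singular strong limit cardinal. Suppose that for every infinite $\chi<\mu$ some $\chi^+$-closed forcing adds a $\chi$-measure on $\mu^+$. Then $\mu^+$ has the tree property in every extension by a forcing of cardinality less than $\mu$.
\end{theorem}
\begin{proof}
Let $\lambda=\mu^+$. If the theorem fails, then after restricting to a condition we have a forcing $\bP$ with $|\bP|<\mu$ and a name $\dot T$ for a $\lambda$-Aronszajn tree. For every infinite $\chi<\mu$, the hypothesis for $\chi^+$ gives a $\chi^{++}$-closed forcing that adds a $\chi$-measure, and its powers are also $\chi^{++}$-closed. So by Lemma~\ref{lem:narrow}, $\dot T$ is forced to have no narrow ascending path.

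Fix $\chi<\mu$ with $|\bP|,\cf\mu\leq\chi$, and a $\chi^+$-closed $\bQ$ that adds a $\chi$-measure $\dot U$. We are in the setting of Lemma~\ref{lem:key}. Choose an increasing sequence of nonempty sets $X_k\subseteq\bQ$, for $k<\cf\mu$, such that:
\begin{enumerate}
\item[(a)] $|X_k|\leq2^{\mu_k}$;
\item[(b)] $D(q,p,k)\subseteq X_k$ for all $q\in X_k$ and $p\in\bP$;
\item[(c)] every decreasing sequence in $X_k$ of length at most $\chi$ has a lower bound in $X_k$.
\end{enumerate}
Each $X_k$ is obtained by closing off in $\chi^+$ steps, using $(2^{\mu_k})^\chi=2^{\mu_k}$. Since $\mu$ is a strong limit, there are at most $\mu$ triples $(q,p,k)$ with $q\in X_k$. Fix $\beta<\lambda$ which is large enough for all the corresponding sets $D(q,p,k)$.

We define a decreasing sequence of conditions $q_k\in X_k$, for $k<\cf\mu$. At stage $k$, start from a lower bound in $X_k$ for the earlier conditions. Go through the at most $\chi$ conditions $p\in\bP$. For each one, use (b) to extend within $X_k$ so as to force $A(\beta,p,k)\notin\dot U$. Use (c) at limit steps and at the end. The resulting $q_k$ forces $A(\beta,p,k)\notin\dot U$ for all $p\in\bP$. A lower bound for all the $q_k$ contradicts \eqref{eq:cover}.
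\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:indestructible}]
For (2) we use the iteration $\bM_{\mathrm{Ord}}$. Its tails are increasingly closed, so any given rank initial segment of the extension lies in $V^{\bM_l}$ for all large $l$. For both parts it therefore suffices to treat $W=V^{\bM_l}$ and a singular $\mu$ which is a limit of cardinals $\kappa_i$ with $i<l$. Put $\lambda=\mu^+$, and let $C$ be generic over $W$ for a $\lambda$-closed forcing $\bC$.

Suppose first that $\bC$ is $\lambda$-directed closed. Then Lemma~\ref{lem:lift} applies to $W[C]$, with $\tau=\kappa_i$, for every successor $i$ with $\kappa_i<\mu$. So $W[C]$ satisfies the hypotheses of Theorem~\ref{thm:criterion}, and we are done.

In general, work in $W[C]$ and suppose that $|\bP|<\mu$ and that $\bP$ forces $\dot T$ to be a $\lambda$-Aronszajn tree on a subset of $\lambda\times\mu$. By Fact~\ref{fact:absorb}, for a suitable $\theta$ any extension of $W[C]$ by $\Col(\lambda,\theta)$ is also an extension of $W$ by $\Col(\lambda,\theta)$. That forcing is $\lambda$-directed closed. By the first case, there is a $\bP\times\Col(\lambda,\theta)$-name $\dot b$ for a cofinal branch of $\dot T$.

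For $\alpha<\lambda$ choose $(p_\alpha,r_\alpha)$ forcing a value $t_\alpha$ for the node of $\dot b$ on level $\alpha$, so that the $r_\alpha$ decrease. Some $p\in\bP$ equals $p_\alpha$ for unboundedly many $\alpha$. This $p$ forces the corresponding nodes $t_\alpha$ to form a cofinal chain in $\dot T$, a contradiction.
\end{proof}

\section{Open questions}
Both forcings in Theorem~\ref{thm:main}(3) destroy a stationary subset of $\omega_1$.
\begin{question}
Suppose that $\aleph_\omega$ is a strong limit and $\aleph_{\omega+1}$ has the tree property. Can a proper forcing of cardinality less than $\aleph_\omega$ add a special $\aleph_{\omega+1}$-Aronszajn tree?
\end{question}
The assumption $\mu^{\aleph_0}>\mu$ is needed for a Cohen real to destroy the tree property at $\mu^+$. If $\mu^{\aleph_0}=\mu$, then the Cohen names for nodes on the levels of a $\mu^+$-tree, modulo forced equality, form a $\mu^+$-tree in the ground model, and a cofinal branch through it names a cofinal branch. This suggests the following analogue at uncountable cofinality.
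\begin{question}
Is it consistent with $\GCH$ that $\aleph_{\omega_1+1}$ has the tree property and $\Add(\omega_1,1)$ destroys it?
\end{question}

\end{document}
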